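\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, hyperref}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\begin{document}
\title[Exponential sums over primes: an elementary proof]{An elementary proof of the exponent $19/24$\\ for exponential sums over primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the estimate
\[
\Bigl|\sum_{n<N}\Lambda(n)e(n\alpha)\Bigr|\le N^{o(1)}\Bigl(\frac{N}{B^{1/2}}+N^{19/24}\Bigr)
\]
of Maynard, Pandey and Radziwi\l\l, in which $\alpha=a/q+\epsilon$, $(a,q)=1$ and $B=\max(q,qN|\epsilon|)\le N^{1/2}$. The proof uses no Dirichlet characters, $L$-functions or large values estimates. Its main step is to bound one Hilbert--Schmidt norm by counting solutions of linear equations.
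\end{abstract}

\maketitle

\section{Introduction}

To apply the circle method with a prime variable one needs to bound
\[
S_N(\alpha):=\sum_{n<N}\Lambda(n)e(n\alpha)
\]
in terms of a rational approximation to $\alpha$. Dirichlet's theorem provides, for every real $\alpha$, an approximation
\begin{equation}
\alpha=\frac aq+\epsilon,\qquad (a,q)=1,\qquad q\le N^{1/2},\qquad |\epsilon|\le\frac{1}{qN^{1/2}},
\label{eq:Approx}
\end{equation}
and we measure its quality by
\[
B:=\max(q,qN|\epsilon|)\le N^{1/2}.
\]
The work of Vinogradov \cite{Vinogradov}, as simplified by Vaughan \cite{Vaughan}, bounds $S_N(\alpha)$ by $N^{o(1)}(N/B^{1/2}+N^{4/5})$. Maynard, Pandey and Radziwi\l\l\ \cite{MPR} recently lowered the exponent $4/5$. Our purpose is to give an elementary proof of their theorem.

\begin{thrm}[Maynard--Pandey--Radziwi\l\l]\label{thrm:Main}
Uniformly for $\alpha$, $a$, $q$ and $\epsilon$ satisfying \eqref{eq:Approx},
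\[
|S_N(\alpha)|\le N^{o(1)}\Bigl(\frac{N}{B^{1/2}}+N^{19/24}\Bigr).
\]
\end{thrm}

The proof in \cite{MPR} passes to Dirichlet polynomials. It relies on the large values theorem of Chen, Gupta and Li \cite{CGL}, which extends that of Guth and Maynard \cite{GM}. It also needs the fourth moment of Dirichlet $L$-functions, a theorem of Kumchev \cite{Kumchev} for small $B$, a combinatorial lemma on factorizations, and an optimization in eight cases.

None of these is used here, and all values of $B$ are treated together. We quote only Heath-Brown's identity, Vinogradov's bound for a sum of minima, and textbook facts such as the divisor bound and Perron's formula. The sums that escape the classical Type I and Type II estimates are trilinear, and we bound them directly for arbitrary bounded coefficients.

Several ideas come from earlier work. The division into a bilinear range $[N^{5/12},N^{7/12}]$ and a remaining trilinear case follows \cite{MPR}. Guth and Maynard \cite{GM} bound an operator norm by a cubic trace, whose Fourier expansion detects relations $h_0+h_1v_1+h_2v_2\approx0$. The same relations appear in Lemma \ref{lmm:Triple}, weighted by Ramanujan sums as in \cite{CGL}. Averaging over short multiplicative intervals is a device of Gallagher \cite{Gallagher}.

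The closest work is the recent preprint \cite{Mixed}. It uses a mixed cubic trace to prove a large values estimate for short Dirichlet polynomials, and applies this to exponential sums over primes, also in number fields. We have seen only extracts from it. We claim no priority for exploiting a short factor through a mixed trace, and no new exponent. The point of the argument below is that an eigenvalue equation and a trace of degree four make Dirichlet polynomials, and their sets of large values, unnecessary.

Section \ref{sec:Outline} describes the argument in a model case. Section \ref{sec:Proposition} proves the trilinear estimate, Proposition \ref{prpstn:Trilinear}, and Section \ref{sec:Deduction} derives Theorem \ref{thrm:Main} from it.

\subsection*{Notation}
Throughout, $N$ is large and \eqref{eq:Approx} holds. As usual $\Lambda$ is the von Mangoldt function, $e(t)=e^{2\pi it}$, and $\|t\|$ is the distance from $t$ to the nearest integer. The range $x<n\le2x$ is abbreviated to $n\sim x$. The relation $X\lessapprox X'$ means $|X|\le N^{o(1)}X'$, uniformly in all other parameters. We denote the $L^2$ norm by $\|\cdot\|_2$ and the operator norm by $\|\cdot\|_{\op}$, and identify a bounded function with the operator of multiplication by it.

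\section{Outline}\label{sec:Outline}

This section is only motivation. Suppose that $\epsilon=0$ and that $q\asymp N^{1/2}$ is prime. The exponent $4/5$ comes from products of five variables of size $N^{1/5}$, which we group as
\[
\Sigma=\sum_{k\sim K}\sum_{l\sim L}\sum_{m\sim M}\beta_k\gamma_l\delta_m\, e\Bigl(\frac{aklm}{q}\Bigr),\qquad K=N^{1/5},\quad L=M=N^{2/5}.
\]
For $r\in(\mathbb Z/q\mathbb Z)^\times$ put $f(r)=\sum_m\delta_me(arm/q)$ and $Uf(r)=\sum_k\beta_kf(kr)$. By Cauchy--Schwarz,
\[
|\Sigma|^2\ll L\sum_rP(r)|Uf(r)|^2,
\]
where $P$ is a Fej\'er kernel of degree $H\asymp q/L$ which is $\gg1$ on $[L,2L]$. Write $P=1/H+P_0$. The constant $1/H$ is handled by orthogonality, and we find that
\[
\Sigma\ll \frac{N}{q^{1/2}}+N^{3/4}\Bigl(\frac{\Delta}{K}\Bigr)^{1/2},
\]
where $\Delta$ is the largest eigenvalue of $U^*P_0U$. So we want $\Delta\lessapprox KN^{1/12}$.

Let $R=UU^*$, which is a sum of dilations by fractions $k/k'$, and let $R_1$ be its off-diagonal part. Applying the eigenvalue equation twice gives
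\[
\Delta\ll K+\|P^{1/2}R_1P_0R\|_{\op}^{1/2}.
\]
The squared Hilbert--Schmidt norm of this operator is a sum over four fractions $\kappa_i=k_i/k_i'$ with $\kappa_1\kappa_3\equiv\kappa_2\kappa_4\pmod q$, weighted by
\[
\sum_rP(r)P_0(r\kappa_1)P_0(r\kappa_2).
\]
Since $P_0$ has no constant term, this weight is $\lessapprox1$ on average over $\kappa_1,\kappa_2$. Given $\kappa_1,\kappa_2$, there are typically about $K^4/q$ choices for $\kappa_3,\kappa_4$. The total is about $K^8/q$, which gives $\Delta\lessapprox K^2q^{-1/4}\asymp KN^{3/40}$. This is more than enough. The argument reaches $\Delta\lessapprox KN^{1/12}$ for $K$ as large as $N^{5/24}$, and beyond that point the Type I estimate applies.

To allow $\epsilon\ne0$ we give each residue $r$ a real coordinate $y$, and work with the phase $e(ar/q+\epsilon y)$.

\section{Proof of Proposition \ref{prpstn:Trilinear}}\label{sec:Proposition}

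In this section $K$ and $L$ satisfy
\begin{equation}
K\ll N^{5/24},\qquad L\ll N^{5/12},\qquad KL\gg N^{7/12}.
\label{eq:Ranges}
\end{equation}
The variables $k\sim K$, $l\sim L$ and $m\le N/(KL)$ run over positive integers coprime to $q$, and $\beta_k,\gamma_l,\delta_m$ are arbitrary complex numbers of modulus at most $1$. The variables $k',k_i,k_i'$ have the same range as $k$, and $\kappa_i:=k_i/k_i'$. We set
\[
Q:=100N^{1/2},\qquad T:=Q/q,\qquad H:=\lceil Q/(8L)\rceil,\qquad Y:=N^{1/12}.
\]
Then $T\ge100$, $|\epsilon|N\le T/100$, $HL\asymp Q$, $Y\ll H\ll N^{1/8}$ and $K\ll L$.

We work on the group $G:=(\mathbb Z/q\mathbb Z)^\times\times\mathbb R_{>0}$, with the Haar measure
\[
\int f:=\frac1q\sum_{r\in(\mathbb Z/q\mathbb Z)^\times}\int_0^\infty f(r,y)\frac{dy}{y}.
\]
A positive fraction $\kappa$ with numerator and denominator coprime to $q$ is identified with $(\kappa\bmod q,\kappa)\in G$. For $j\ge1$ let
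\[
V^j:=\{(1,y):|\log y|\le j/(2T)\},\qquad V:=V^1.
\]
The set $V$ has measure $1/Q$. Hence $\eta:=Q^2\,\one_V*\one_V$ is supported on $V^2$, has integral $1$, and satisfies $0\le\eta\le Q$.

Define operators on $L^2(G)$ by
\[
Uf(g):=\sum_k\beta_k\,Q\int_Vf(gkv)\,dv,\qquad R:=UU^*.
\]
Explicitly,
\[
Rf(g)=\int\rho(v)f(gv)\,dv,\qquad \rho(v):=\sum_{k,k'}\beta_k\overline{\beta_{k'}}\,\eta(vk'/k).
\]
Split $R=R_0+R_1$ and $\rho=\rho_0+\rho_1$, where $R_0$ and $\rho_0$ consist of the terms with $\gcd(k,k')>K/Y$. Each term is an operator of norm at most $1$, so
\begin{equation}
\|R_0\|_{\op}\le\sum_{d>K/Y}(2K/d)^2\ll KN^{1/12}.
\label{eq:R0}
\end{equation}

Finally, let $\one_I$ be the indicator function of the set of $(r,y)\in G$ with $y$ in $I:=[L/2,4L]$, and put
\[
P(r,y):=\one_I\cdot\Bigl|\frac1H\sum_{h=1}^He\Bigl(\frac{h(y-r)}{q}\Bigr)\Bigr|^2=\frac{\one_I}{H}\sum_{|h|<H}\Bigl(1-\frac{|h|}{H}\Bigr)e\Bigl(\frac{h(y-r)}q\Bigr).
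\]
Let $P_0:=P-\one_I/H$ be the same sum without the term $h=0$. Clearly
\begin{equation}
0\le P\le1,\qquad |P_0|\le1,\qquad |P_0|\le P+\one_I/H.
\label{eq:PBounds}
\end{equation}
Moreover $P\ge1/2$ on each set $lV$. Indeed, there $r\equiv l \pmod q$ and $|y-l|\le 2L/T$, so the $H$ exponentials lie on an arc of angle at most $2\pi(H-1)\cdot2L/Q\le\pi/2$.

All our counting rests on the divisor bound and on the following fact. If $s,s'$ are positive integers and $n\in\mathbb Z$, then
\begin{equation}
\#\{x,x'\in\mathbb Z:\ sx+s'x'=n,\ |x|\le X\}\ll1+\frac{X\gcd(s,s')}{s'},
\label{eq:Linear}
\end{equation}
because $x$ is determined modulo $s'/\gcd(s,s')$.

\begin{lmm}[Triple correlations]\label{lmm:Triple}
Let
\[
J(v_1,v_2):=\int P(g)P_0(gv_1)P_0(gv_2)\,dg,
\]
and let $J^*(\kappa_1,\kappa_2)$ be the supremum of $|J(v_1,v_2)|$ over $v_1\in\kappa_1V^2$ and $v_2\in\kappa_2V^2$. Then
\begin{equation}
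\sum_{k_1,k_1',k_2,k_2'}J^*(\kappa_1,\kappa_2)\lessapprox K^2N^{-1/12}.
\label{eq:JAverage}
\end{equation}
If $\gcd(k_1,k_1')\le K/Y$, then also
\begin{equation}
J^*(\kappa_1,\kappa_2)\lessapprox N^{-1/6}.
\label{eq:JPointwise}
\end{equation}
\end{lmm}
\begin{proof}
Put $w_D(n):=\gcd(n,q)/(q+L|n|/D)$, so that
\begin{equation}
\sum_{|n|\le N}w_D(n)\le1+\frac DL\sum_{0<|n|\le N}\frac{\gcd(n,q)}{|n|}\lessapprox1+\frac DL.
\label{eq:wSum}
\end{equation}
Suppose that $d\le D$ is a positive integer with inverse $\bar d$ modulo $q$, that $\xi=n/d+O(q/L)$, and that $I'\subseteq I$ is an interval. Then
\begin{equation}
\frac1q\sum_{r\in(\mathbb Z/q\mathbb Z)^\times}e\Bigl(-\frac{rn\bar d}{q}\Bigr)\int_{I'}e\Bigl(\frac{y\xi}{q}\Bigr)\frac{dy}y\ll w_D(n).
\label{eq:Ramanujan}
\end{equation}
This holds because the Ramanujan sum has modulus at most $\gcd(n,q)$, while the integral is $\ll(1+L|\xi|/q)^{-1}$ by integration by parts.

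Now insert the Fourier expansions of $P$ and $P_0$ into $J(v_1,v_2)$. The real coordinate of $v_i$ is $\kappa_i+O(1/T)$, and $H/T\ll q/L$. So the term with frequencies $h_0,h_1,h_2$ has the form \eqref{eq:Ramanujan}, with $d=k_1'k_2'$ and $n/d=h_0+h_1\kappa_1+h_2\kappa_2$. Therefore
\[
J^*(\kappa_1,\kappa_2)\ll\frac1{H^3}\sum_{\substack{|h_0|,|h_1|,|h_2|<H\\ h_1h_2\ne0}}w_{4K^2}\bigl(h_0k_1'k_2'+h_1k_1k_2'+h_2k_2k_1'\bigr).
\]
Sum over $k_1,k_1',k_2,k_2'$, and call the argument $n$; note that $|n|\le N$. Given $n,h_0,k_1',k_2'$, the bound \eqref{eq:Linear} leaves $O(H\gcd(k_1',k_2'))$ choices for the integers $h_1k_1$ and $h_2k_2$. These integers are nonzero, so each has $\lessapprox1$ factorizations. Since $\sum_{k_1',k_2'}\gcd(k_1',k_2')\lessapprox K^2$, each $n$ occurs $\lessapprox H^2K^2$ times. By \eqref{eq:wSum}, the left side of \eqref{eq:JAverage} is
\[
\lessapprox\frac{K^2}{H}\Bigl(1+\frac{K^2}L\Bigr)\ll\frac{K^2(L+K^2)}{Q}\ll K^2N^{-1/12}.
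\]

For \eqref{eq:JPointwise}, we use \eqref{eq:PBounds} to replace $|P_0(gv_2)|$ by $1$ and $|P_0(gv_1)|$ by $(P+\one_I/H)(gv_1)$. Expanding as before, now with $d=k_1'$, gives
\[
J^*(\kappa_1,\kappa_2)\ll\frac1{H^2}\sum_{|h_0|,|h_1|<H}w_{2K}(h_0k_1'+h_1k_1).
\]
By \eqref{eq:Linear}, each argument occurs $\ll1+H/Y\ll H/Y$ times. Hence \eqref{eq:wSum} gives $J^*(\kappa_1,\kappa_2)\lessapprox(1+K/L)/(HY)\ll N^{-1/6}$.
\end{proof}

\begin{lmm}[Hilbert--Schmidt estimate]\label{lmm:HS}
The operator $A:=P^{1/2}R_1P_0R$ satisfies $\|A\|_{\op}\lessapprox K^2N^{1/6}$.
\end{lmm}
\begin{proof}
We have $Af(g)=\int A(g,u)f(gu)\,du$, where
\[
A(g,u):=P(g)^{1/2}\int\rho_1(v)P_0(gv)\rho(u/v)\,dv.
\]
The operator norm is at most the $L^2$ norm of this kernel, so
\[
\|A\|_{\op}^2\le\iiint\rho_1(v_1)\overline{\rho_1(v_2)}\,\rho(u/v_1)\overline{\rho(u/v_2)}\,J(v_1,v_2)\,du\,dv_1\,dv_2.
\]
Expand the four kernels, in this order, as sums over $\kappa_1,\dots,\kappa_4$. Since $\int\eta=1$ and $\eta\le Q$, each term is at most $QJ^*(\kappa_1,\kappa_2)$ in modulus. The integrand vanishes unless $u$ lies in both $\kappa_1\kappa_3V^4$ and $\kappa_2\kappa_4V^4$. Thus
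\[
\|A\|_{\op}^2\le Q\sum_{\substack{k_1,k_1',\dots,k_4,k_4'\\ \gcd(k_1,k_1')\le K/Y\\ \kappa_1\kappa_3/(\kappa_2\kappa_4)\in V^8}}J^*(\kappa_1,\kappa_2).
\]

By the divisor bound, there are $\lessapprox K^4$ terms in which $\kappa_1\kappa_3=\kappa_2\kappa_4$ as rational numbers. By \eqref{eq:JPointwise} they contribute $\lessapprox QK^4N^{-1/6}\ll K^4N^{1/3}$.

For the other terms, fix $k_1,k_1',k_2,k_2'$ and write $\kappa_1/\kappa_2=s/s'$ in lowest terms, so that $s'\ll K^2$. Put $x=k_3k_4'$ and $x'=k_3'k_4$. The condition $sx/(s'x')\in V^8$ shows that $sx-s'x'$ is a multiple of $q$ of size $O(s'K^2/T)$. As it is nonzero, it has $O(s'K^2/Q)$ possible values. By \eqref{eq:Linear}, each value comes from $O(K^2/s')$ pairs $x,x'$. So there are $\lessapprox K^4/Q$ choices of $k_3,k_3',k_4,k_4'$. By \eqref{eq:JAverage}, these terms contribute $\lessapprox K^6N^{-1/12}\ll K^4N^{1/3}$.
\end{proof}

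\begin{lmm}[Eigenvalue estimate]\label{lmm:Eigen}
There is a number $0\le\Delta\lessapprox KN^{1/12}$ such that, for all $f\in L^2(G)$,
\[
\int P|Uf|^2\le\frac1H\int\one_I|Uf|^2+\Delta\|f\|_2^2.
\]
\end{lmm}
\begin{proof}
The inequality says that $\langle U^*P_0Uf,f\rangle\le\Delta\|f\|_2^2$. The operator $P_0U$ has a square-integrable kernel, so $U^*P_0U$ is compact and self-adjoint. If it has no positive eigenvalue, we take $\Delta=0$. Otherwise let $\Delta>0$ be its largest eigenvalue, let $f_0$ be a corresponding unit eigenvector, and put $\varphi:=Uf_0$. Then
\[
\Delta\varphi=RP_0\varphi,\qquad\int P_0|\varphi|^2=\Delta>0.
\]
The second relation and \eqref{eq:PBounds} give
\[
\|P_0\varphi\|_2^2\le\int\Bigl(P+\frac{\one_I}H\Bigr)|\varphi|^2<2\|P^{1/2}\varphi\|_2^2.
\]
The first relation, used twice, gives
\[
\Delta^2\varphi=\Delta R_0P_0\varphi+R_1P_0(\Delta\varphi)=(\Delta R_0+R_1P_0R)P_0\varphi.
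\]
Multiply by $P^{1/2}$, take norms, and divide by $\|P^{1/2}\varphi\|_2>0$. We obtain
\[
\Delta^2\le\sqrt2\,\bigl(\Delta\|R_0\|_{\op}+\|A\|_{\op}\bigr).
\]
So $\Delta\ll\|R_0\|_{\op}+\|A\|_{\op}^{1/2}\lessapprox KN^{1/12}$, by \eqref{eq:R0} and Lemma \ref{lmm:HS}.
\end{proof}

\begin{lmm}[Mean square]\label{lmm:MeanSquare}
If $1\le X\le N$ and $\lambda_n\lessapprox1$, then
\[
\frac1q\sum_{r=1}^q\int_{X/4}^{16X}\Bigl|\sum_{n\le2N/X}\lambda_ne\Bigl(n\Bigl(\frac{ar}q+\epsilon y\Bigr)\Bigr)\Bigr|^2\frac{dy}y\lessapprox\frac NX\Bigl(1+\frac N{BX}\Bigr).
\]
\end{lmm}
\begin{proof}
Open the square. The sum over $r$ keeps only the pairs with $n-n'=qj$, where $|j|\le2N/(qX)$, and the integral is then $\ll(1+q|j\epsilon|X)^{-1}$. The sum of this over $j\ne0$ is $\ll N/(qX)$. When $\epsilon\ne0$ it is also $\lessapprox1/(q|\epsilon|X)$. Hence it is $\lessapprox N/(BX)$. Adding the term $j=0$ and summing over $n$ completes the proof.
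\end{proof}

\begin{prpstn}\label{prpstn:Trilinear}
Let $K,L$ satisfy \eqref{eq:Ranges}, and let $\beta_k,\gamma_l,\delta_m$ have modulus at most $1$. Then
\[
\sum_{\substack{k\sim K,\ l\sim L,\ klm<N\\ \gcd(klm,q)=1}}\beta_k\gamma_l\delta_m\,e(\alpha klm)\lessapprox\frac N{B^{1/2}}+N^{19/24}.
\]
\end{prpstn}
\begin{proof}
We first smooth the phase and remove the cutoff. Let $E(r,y):=e(ar/q+\epsilon y)$, and write $v=(1,y_v)$ for $v\in V^2$. For $n$ coprime to $q$,
\[
\widetilde E(n):=\int\eta(v)E(nv)\,dv=e(\alpha n)\psi(n),\qquad\psi(x):=\int\eta(v)e\bigl(\epsilon x(y_v-1)\bigr)\,dv.
\]
Here $\psi(0)=1$ and $|\psi'|\le4\pi|\epsilon|/T\le1/(2N)$, so $1/\psi$ has size and total variation $O(1)$ on $[0,N]$. By partial summation, we may therefore replace $e(\alpha klm)$ by $\widetilde E(klm)$, and the condition $klm<N$ by $klm\le x$ for some half-integer $x\in[3/2,N+1]$. For integers $1\le n\le4N$, Perron's formula gives
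\[
\one_{n\le x}=\int_{-N^2}^{N^2}n^{it}\,\frac{\sin(t\log x)}{\pi t}\,dt+O(1/N).
\]
The error contributes $O(1)$, the integrand has $L^1$ norm $O(\log N)$, and the factors $k^{it},l^{it},m^{it}$ can be absorbed into the coefficients. So it suffices to bound
\[
\Sigma:=\sum_{k,l,m}\beta_k\gamma_l\delta_m\widetilde E(klm).
\]

Let $f(g):=\sum_m\delta_mE(gm)$ when the real coordinate of $g$ lies in $[KL/4,16KL]$, and let $f(g):=0$ otherwise. On the support of $\one_I$ this truncation does not affect $Uf$, so there
\[
Uf(g)=Q\int_V\sum_{k,m}\beta_k\delta_mE(gkmv)\,dv.
\]
Lemma \ref{lmm:MeanSquare} applies to $f$ with $X=KL$. After Cauchy--Schwarz in $v$, it also applies to $Uf$, with $X=L$ and $\lambda_n=\sum_{km=n}\beta_k\delta_m$. This gives
\begin{equation}
\|f\|_2^2\lessapprox\frac N{KL}\Bigl(1+\frac N{BKL}\Bigr),\qquad\int\one_I|Uf|^2\lessapprox\frac NL\Bigl(1+\frac N{BL}\Bigr).
\label{eq:Norms}
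\end{equation}

By the definition of $\eta$, we have $\Sigma=\sum_l\gamma_l\,Q\int_{lV}Uf$. The sets $lV$ are disjoint, since $4L/T<q$. They have total measure $O(L/Q)$, and $P\ge1/2$ on each of them. Cauchy--Schwarz therefore gives $|\Sigma|^2\ll QL\int P|Uf|^2$. By Lemma \ref{lmm:Eigen} and \eqref{eq:Norms},
\[
|\Sigma|^2\lessapprox\frac{QN}H\Bigl(1+\frac N{BL}\Bigr)+QN^{13/12}\Bigl(1+\frac N{BKL}\Bigr).
\]
Since $Q/H\ll L$, $Q\ll N^{1/2}$ and $KL\gg N^{7/12}$, this is
\[
\ll NL+\frac{N^2}B+N^{19/12}\Bigl(1+\frac{N^{5/12}}B\Bigr)\ll\frac{N^2}B+N^{19/12}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thrm:Main}}\label{sec:Deduction}

The remaining sums are of the classical Types I and II. For both we need the following form of a standard bound.

\begin{lmm}[Vinogradov's estimate]\label{lmm:Vinogradov}
If $t\mid q$ and $1\le D\le N$, then
\[
\sum_{d\le D}\min\Bigl(\frac N{td},\frac1{\|td\alpha\|}\Bigr)\lessapprox\frac NB+D.
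\]
\end{lmm}
\begin{proof}
Put $\theta:=t\alpha$. By \cite[Chapter 25]{Davenport}, whenever $(a',q')=1$ and $|\theta-a'/q'|\le1/q'^2$, the sum is
\[
\ll\Bigl(\frac N{tq'}+D+q'\Bigr)\log(2Dq').
\]
If $N|\epsilon|\le1$, then $B=q$ and we take $a'=a$, $q'=q/t$.

Otherwise $|(q/t)\theta-a|=q|\epsilon|=B/N$. By Dirichlet's theorem there are coprime $a',q'$ with $1\le q'\le2N/B$ and $|q'\theta-a'|\le B/(2N)$. The reduced fractions $a'/q'$ and $a/(q/t)$ are then distinct, so
\[
1\le|aq'-a'q/t|\le\frac{q'B}N+\frac{qB}{2N}\le\frac{q'B}N+\frac12.
\]
Thus $q'\asymp N/B$. In both cases the lemma follows, since $B\le N/B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:Main}]
The terms with $\gcd(n,q)>1$ contribute $\lessapprox1$ to $S_N(\alpha)$. To the others we apply Heath-Brown's identity \cite{HeathBrown}: for $n\le N$,
\[
\Lambda(n)=\sum_{j=1}^5(-1)^{j-1}\binom5j\sum_{\substack{n_1\cdots n_{2j}=n\\ n_{j+1},\dots,n_{2j}\le N^{1/5}}}(\log n_1)\,\mu(n_{j+1})\cdots\mu(n_{2j}).
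\]
Dividing the variables into dyadic ranges $n_i\sim N_i$ leaves $O((\log N)^{10})$ sums. Let $S$ be one of them. All its variables are coprime to $q$, and their product is less than $N$.

Suppose first that some $N_i$ exceeds $N^{5/24}$. Then $n_i$ has coefficient $1$ or $\log n_i$, and the product $d$ of the other variables is at most $N^{19/24}$. We remove any factor $\log n_i$ by partial summation, detect $\gcd(n_i,q)=1$ by M\"obius inversion, and sum the resulting geometric series. Lemma \ref{lmm:Vinogradov} then gives
\[
S\lessapprox\sum_{t\mid q}\sum_{d\le N^{19/24}}\min\Bigl(\frac N{td},\frac1{\|td\alpha\|}\Bigr)\lessapprox\frac NB+N^{19/24}.
\]

Now suppose that every $N_i$ is at most $N^{5/24}$. We may assume that their product exceeds $N^{5/12}$, since otherwise the trivial bound suffices. Let $i$ be minimal with $N_1\cdots N_i>N^{5/12}$, and put
\[
K:=N_i\le N^{5/24},\qquad L:=N_1\cdots N_{i-1}\le N^{5/12}.
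\]
Group the variables as $k=n_i$, $l=n_1\cdots n_{i-1}$ and $m=n_{i+1}\cdots n_{2j}$. The coefficients of $k$, $l$ and $m$ are $\lessapprox1$, and $m\le M:=N/(KL)\le N^{7/12}$.

\textbf{Case 1: $KL\le N^{7/12}$.} We regard $kl$ as a single variable, apply Cauchy--Schwarz in it, and sum the geometric series for each pair $m,m'$. With $d=|m-m'|$, Lemma \ref{lmm:Vinogradov} gives
\[
|S|^2\lessapprox KLM\Bigl(KL+\sum_{d\le M}\min\Bigl(\frac Nd,\frac1{\|d\alpha\|}\Bigr)\Bigr)\lessapprox N^{19/12}+\frac{N^2}B.
\]

\textbf{Case 2: $KL>N^{7/12}$.} We split the range of $l$ into $O(1)$ dyadic intervals. Each of them satisfies \eqref{eq:Ranges}, so Proposition \ref{prpstn:Trilinear} applies.

In every case $S\lessapprox N/B^{1/2}+N^{19/24}$, and the theorem follows.
\end{proof}

\end{document}
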